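\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}[theorem]{Protocol}

\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\delta_{\mathrm{TV}}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\polylog}{\mathsf{polylog}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PCPP}{\mathsf{PCPP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\bD}{\overline{D}}
\newcommand{\bQ}{\overline{Q}}

\title{Verifying Distribution Properties with an Ordinary Hash Tree:\\
A Short Proof of the Herman--Rothblum Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

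\begin{document}
\maketitle

\begin{abstract}
Checking a statistical claim can be much cheaper than discovering it. Herman and Rothblum showed that, assuming collision-resistant hashing, every efficiently decidable property of distributions over $[N]$ has a tolerant 4-message argument system. For a gap $\rho$ between the two distances and a security parameter $\kappa$, the verifier's samples, time and communication are $\tO(\sqrt N/\rho^2)\cdot\poly(\kappa)$.

We give a short proof of this theorem. The prover encodes its empirical distribution and attaches a PCP of proximity to each probability. The verifier reads the probabilities of its own samples and computes one weighted count of repetitions. This check is unconditionally sound, and Kilian's hash tree turns it into an argument. The proof needs no distribution-commitments, no cdf or quantile queries, no embedding of statistical distance into Hamming distance, and no reduction to uniformity testing. Beyond textbook facts it cites only the existence of PCPs of proximity, on which the original proof also rests.
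\end{abstract}

\section{Introduction}\label{sec:intro}

Conclusions drawn from data are often used by people who cannot afford to gather the data again. Suppose that an analyst has sampled extensively from a distribution $D$ over $[N]$ and reports that $D$ is close to having some property. Checking the report unaided can take nearly $N$ samples, even when the property is uniformity \cite{VV11}. A client with far fewer samples, and far less time, would like the analyst to prove it.

Chiesa and Gur \cite{CG18} introduced proof systems for this task. Herman and Rothblum \cite{HR25} studied \emph{argument systems}, in which soundness is required only against efficient provers. They showed that about $\sqrt N$ samples and time suffice for every property that is tractable once the distribution is written out in full. Their proof develops a cryptographic primitive tailored to distributions. We show that standard tools for strings suffice, together with one variance computation.

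\subsection{Our Results: A Short Proof for General Distribution Properties}

A property is \emph{$\tau$-approximately decidable} if a polynomial-time machine, given the probability table of a distribution, can tell distance at most $\delta_c$ from the property apart from distance at least $\delta_f$, whenever $\delta_f-\delta_c\ge\tau$. As in \cite{HR25}, the security parameter $\kappa$ is polynomially related to $N$, and may be an arbitrarily small power of it.

\begin{theorem}[{Arguments for all efficient properties \cite[Theorem 1.1]{HR25}}]\label{thm:main}
Assume that collision-resistant hash families exist. Let $\rho=\rho(N)\in(1/\sqrt N,1)$, and let $\Pi$ be $c\rho$-approximately decidable for some constant $c<1$. There is a protocol whose parties receive $N$, parameters $\eps_c,\eps_f\in[0,1]$ with $\eps_f-\eps_c\ge\rho$, and samples from a distribution $D$ over $[N]$, with the following guarantees.
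\begin{itemize}
\item Completeness: when $\TV(D,\Pi)\le\eps_c$, the honest prover is rejected with negligible probability.
\item Soundness: when $\TV(D,\Pi)\ge\eps_f$, every non-uniform $\poly(N,\kappa)$-time prover is accepted with negligible probability.
\item Efficient verification: there are $4$ messages. The verifier draws $O(\sqrt N\log^2N/\rho^2)$ samples. Its time and the communication are $\tO(\sqrt N/\rho^2)\cdot\poly(\kappa)$.
\item Doubly-efficient prover: the honest prover draws $O(N\log^2N/\rho^2)$ samples and runs in time $\poly(N,\kappa)$.
\end{itemize}
\end{theorem}

\paragraph{On the constant $c$.} The statement in \cite{HR25} writes $\rho$ both for the accuracy of the decision procedure and for the gap $\eps_f-\eps_c$. Its proof (Section 5.1.2 there) takes the gap to be more than ten times the accuracy. Theorem~\ref{thm:main} makes this slack explicit and allows any ratio above $1$. No proof can remove the slack altogether: for $c=1$ the statement is false (Appendix~\ref{app:slack}).

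\paragraph{Comparison to the original proof.} The proof in \cite{HR25}, the only earlier one we know of, has four components.
\begin{enumerate}
\item \emph{Distribution-commitments}: hash trees that carry partial sums, open cdf and quantile values, and have an extractor that outputs a distribution.
\item An identity tester, obtained by three successive reductions to a cited uniformity tester, and supplemented by an estimator that samples from the committed distribution.
\item A representation of distributions by sorted strings of encoded elements, which converts statistical distance to Hamming distance and is read through quantile queries.
\item A cited argument of proximity \cite{RVW13}, run on that committed string. It is built from a PCP of proximity ($\PCPP$), a locally testable and decodable code, and a second hash tree.
\end{enumerate}
In our proof the first and third components disappear, and the second becomes one application of Chebyshev's inequality. From the fourth we keep the $\PCPP$, a plain hash tree, and a code that needs only distance. Cryptography enters once, in a step that we prove in full.

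\paragraph{On the complexities.} The shorter proof also covers two points directly. The analysis in \cite{HR25} is written for an honest prover that knows $D$ exactly, while ours treats a prover that only has samples. Their Proposition~5.1 has an additive cost of order $\rho^{-4}$, which dominates for $\rho<N^{-1/4}$ and does not arise here. On the other hand, our prover computes $N$ proofs of proximity instead of one, so its polynomial running time is larger. We do not reprove their separate, PCP-free protocol for label-invariant properties.

\paragraph{Properties in $\NP$.} The extension in \cite{HR25} to nondeterministic decision procedures follows from the same proof, provided the honest prover has a witness for the distribution it learned.

\subsection{Further Related Work}

Our contribution is the way the ingredients are combined; each of them has a precedent. Testing identity to a distribution supplied by the prover is due to \cite{CG18}. Committing to that distribution, and opening only what the tester needs, is due to \cite{HR25}.

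Acharya, Daskalakis and Kamath \cite{ADK15} test properties by learning a hypothesis in $\chi^2$-divergence, checking it offline, and running a $\chi^2$-tolerant identity test (see also \cite{VV14,DK16}). We hand the first two steps to the prover. Our statistic is a variant of theirs, written as a weighted form of the collision count of \cite{GR00}. That such tests need only inspect sampled elements appears in \cite{DKW18}, and mixing with the uniform distribution appears in \cite{Gol16}.

Attaching one $\PCPP$ to each message symbol comes from the relaxed locally decodable codes of Ben-Sasson \emph{et al.}\ \cite{BGHSV06}; related notions appear in \cite{BFLS91,DH13}. The compiler is Kilian's \cite{Kil92}, based on Merkle trees \cite{Mer89}, and our analysis of it follows the rewinding argument of Chiesa \emph{et al.}\ \cite{CDGSY24}.

Unconditionally sound protocols with sublinear verifiers are known for label-invariant properties \cite{HR22,HR23} and for properties decidable in bounded depth or space \cite{HR24}. More recent work treats zero-knowledge and multi-prover verification \cite{CPSTY25} and differentially private verification \cite{DDTZ26}.

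\section{Technical Overview of the Protocol}

\paragraph{Background.} The prover learns an approximation $Q$ to $D$. The verifier must confirm that $Q$ is close to $D$, and that $Q$ is \emph{good}, meaning that it is a distribution and that the decision procedure accepts it. We first let the prover write a long, fixed string, of which the verifier reads a small part.

\paragraph{Comparing $Q$ to $D$.} For independent samples $x,x'$ from $D$, the variable $\mathbf 1[x=x']/Q[x]$ has mean $\sum_x D[x]^2/Q[x]$. This is $1$ plus the $\chi^2$-divergence of $D$ from $Q$, which is small for the learned $Q$ and large for every $Q$ far from $D$. After both distributions are mixed with the uniform one, averaging over pairs among $O(\sqrt N/\rho^2)$ samples separates the two cases. The test uses $Q$ only through its values at sampled points.

\paragraph{Reading a good $Q$.} The string contains an error-correcting encoding $y$ of the table of $Q$. For each $x$ it also contains a value $v_x$, and a $\PCPP$ for the claim ``$y$ encodes a good distribution that gives $x$ probability $v_x$''. No string is close to two codewords, so all the claims that survive checking refer to the same good distribution. In particular, no separate mechanism is needed to make the probabilities sum to $1$. The codeword determines $Q$ exactly, so Hamming distance is never compared with statistical distance.

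\paragraph{From a string to four messages.} The prover sends the root of a hash tree over the string. The verifier then reveals its samples and coins, and the prover opens the bits to be read. Kilian's analysis applies because it does not depend on how the verifier's challenge is distributed.

\section{Preliminaries}

Throughout, $k=\lceil\log^2N\rceil$, so that $\poly(N)\cdot2^{-\Omega(k)}$ is negligible. Numerical inputs are rationals of $O(\log N)$ bits. Algorithms may draw uniform elements of $[N]$; simulating each draw with $k$ coins changes all probabilities negligibly.

\subsection{Distribution Properties and Testing}

A property is a sequence $\Pi=(\Pi_N)$ of sets of distributions over $[N]$. We write $\TV(D,Q)=\frac12\sum_x|D[x]-Q[x]|$ and $\TV(D,\Pi)=\inf_{Q\in\Pi_N}\TV(D,Q)$.

\begin{definition}[Approximately decidable properties]
$\Pi$ is \emph{$\tau$-approximately decidable} if there is a polynomial-time machine $A$ such that, whenever $\delta_f-\delta_c\ge\tau(N)$ and $Q$ is the table of a distribution over $[N]$, $A(Q,\delta_c,\delta_f)$ accepts if $\TV(Q,\Pi)\le\delta_c$ and rejects if $\TV(Q,\Pi)\ge\delta_f$.
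\end{definition}

Let $\bD[x]=\frac12(D[x]+\frac1N)$, define $\bQ$ likewise, and put
\[
\Delta(D,Q)=\sum_x\frac{(\bD[x]-\bQ[x])^2}{\bQ[x]}=\sum_x\frac{\bD[x]^2}{\bQ[x]}-1.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\TV(D,Q)=\sum_x\bigl|\bD[x]-\bQ[x]\bigr|\le\sqrt{\Delta(D,Q)}.
\end{equation}
The following proposition is proved from scratch in Appendix~\ref{app:tester}.

\begin{proposition}[Learning and testing]\label{prop:stat}
Let $1/\poly(N)\le\gamma\le1$, and let $D$ be a distribution over $[N]$.
\begin{enumerate}
\item The empirical distribution $Q$ of $M\ge12kN/\gamma^2$ samples from $D$ satisfies $\Delta(D,Q)\le\gamma^2$, except with probability $2Ne^{-k}$.
\item There is a tester that draws $O(k\sqrt N/\gamma^2)$ samples from $D$, makes one non-empty batch of queries to the table of a distribution $Q$, and runs in time $\tO(\sqrt N/\gamma^2)$. Except with probability $e^{-k/8}$, it accepts if $\Delta(D,Q)\le\gamma^2$ and rejects if $\Delta(D,Q)\ge9\gamma^2$.
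\end{enumerate}
\end{proposition}

\subsection{Cryptographic Definitions}

\begin{definition}[Collision-resistant hashing]
A \emph{collision-resistant hash family} is an efficient sampler that, on input $1^\kappa$, outputs an efficiently computable $h:\{0,1\}^{2\lambda}\to\{0,1\}^\lambda$, where $\lambda=\poly(\kappa)$. Every polynomial-size circuit family, given $h$, finds $a\ne a'$ with $h(a)=h(a')$ with only negligible probability.
\end{definition}

The \emph{hash tree} of a string $\pi$, padded to a power-of-two length, is a complete binary tree. Its leaves are labeled by the bits of $\pi$, each padded to length $\lambda$. Every other node is labeled by the hash of its children's labels. An \emph{opening} of position $i$ consists of a bit and the labels of the siblings along the path from leaf $i$ to the root. It is \emph{valid} for a root label $d$ if hashing up the path gives $d$. Valid openings of one position to different bits yield a collision, at the first node where the two computations agree.

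\subsection{Codes and PCPs of Proximity ($\PCPP$s)}

Distances between strings are relative Hamming distances. We fix a polynomial-time code $C$, mapping $n$ bits to $\poly(n)$ bits, in which distinct codewords are at distance more than $1/4$. Reed--Solomon concatenated with Hadamard will do: read the message as a polynomial of degree less than $n$ over the field of size $2^{\lceil\log 2n\rceil}$, and list the Hadamard encodings of all its values.

We cite the following theorem. The polylogarithmic-time verifier is from \cite{BGHSV05}; see \cite{BCGT13} for an explicit treatment of the prover's running time.

\begin{theorem}[$\PCPP$s for $\NP$ \cite{BGHSV05,BCGT13}]\label{thm:pcpp}
Let $L\in\NP$ be a language of pairs $(u,y)$. There is a probabilistic machine $W$ that receives $u$ and $|y|$, has oracle access to $y$ and to a proof $\sigma$ of length $\poly(|u|+|y|)$, runs in time $\poly(|u|,\log|y|)$, and satisfies:
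\begin{itemize}
\item If $(u,y)\in L$, then from $u$, $y$ and an $\NP$ witness one can compute in polynomial time a proof $\sigma$ that $W$ always accepts.
\item If no $y'$ within distance $1/8$ of $y$ has $(u,y')\in L$, then for every $\sigma$, $W$ accepts with probability at most $1/2$.
\end{itemize}
\end{theorem}

\section{Succinct Commitments to Proof Strings}\label{sec:kilian}

An \emph{oracle verifier} $V$ first draws a \emph{challenge} $\omega$, which consists of all its coins and all its samples from $D$. It then reads bits of a string $\pi\in\{0,1\}^\ell$, possibly adaptively, and reaches a verdict $V^\pi(\omega)$. We assume that $\ell$ and the running time $T$ of $V$ are at most $\poly(N)$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{protocol}[Kilian's protocol for an oracle verifier $V$]\label{prot:kilian}\leavevmode
\begin{enumerate}
\item Verifier: sample a hash function $h$ and send it.
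\item Prover: send the root label $d$ of the hash tree of $\pi$.
\item Verifier: draw $\omega$ and send it.
\item Prover: run $V^\pi(\omega)$ and send an opening for each bit that it reads.
\end{enumerate}
The verifier runs $V$ on $\omega$ and the opened bits. It accepts if every query has a valid opening and $V$ accepts.
\end{protocol}
\end{minipage}}
\end{center}

The verifier draws the same samples as $V$. Its time and the communication are $T\cdot\poly(\kappa,\log N)$. A prover that holds $\pi$ runs in time $\poly(N,\kappa)$ and is accepted exactly when $V^\pi(\omega)$ accepts.

\begin{proposition}[Following \cite{Kil92,CDGSY24}]\label{prop:kilian}
Let $\alpha=\max_\pi\Pr_\omega[V^\pi(\omega)\text{ accepts}]$. If the hash family is collision-resistant, then every polynomial-size prover in Protocol~\ref{prot:kilian} is accepted with probability at most $\alpha$ plus a negligible term.
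\end{proposition}

\begin{proof}
Suppose that a prover is accepted with probability at least $\alpha+1/g$, for a polynomial $g=g(N)$ and infinitely many $N$. By fixing its coins and samples we may take it to be deterministic.

Choose $h$, obtain $d$, and run the last two messages $R=2\ell g$ times from this same state, with independent challenges $\omega_1,\dots,\omega_R$. A run \emph{reveals} a position if its verifier receives a valid opening for that position. Define $\pi$ from runs $2,\dots,R$: each position gets the first bit revealed for it, or $0$ if there is none. If run $1$ accepts, then one of the following holds:
\begin{enumerate}
\item[(a)] run $1$ reveals a position that no other run reveals;
\item[(b)] some position is revealed with two different bits;
\item[(c)] $V^\pi(\omega_1)$ accepts.
\end{enumerate}
Indeed, if (a) and (b) both fail, then every answer in run $1$ agrees with $\pi$.

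In any outcome, at most $\ell$ of the runs reveal a position that no other run reveals. By symmetry among the runs, (a) has probability at most $\ell/R=1/(2g)$. Since $\pi$ is independent of $\omega_1$, (c) has probability at most $\alpha$. So (b), which yields a collision of $h$, has probability at least $1/(2g)$.

The challenges are independent of $h$, so some fixed choice of them preserves this probability. Hard-wiring that choice gives a polynomial-size collision finder with no access to $D$, a contradiction.
\end{proof}

\section{Interactive Argument for Distribution Properties}\label{sec:protocol}

It remains to construct the oracle verifier. Let $A$ be the machine that $c\rho$-approximately decides $\Pi$, where we may take $c\in(0,1)$ to be rational. Let $\gamma$ be the largest power of $1/2$ not exceeding $(1-c)(\eps_f-\eps_c)/4$, and let $M$ be the least power of two that is at least $12kN/\gamma^2$. Set
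\[
\delta_c=\eps_c+\gamma,\qquad\delta_f=\eps_f-3\gamma.
\]
Then $\gamma=\Omega(\rho)$ and $\delta_f-\delta_c\ge c\rho$.

Call a distribution $Q$ over $[N]$ \emph{good} if its probabilities are multiples of $1/M$ and $A(Q,\delta_c,\delta_f)$ accepts. We write its table using $1+\log M$ bits per entry. Abbreviate $u(x,v)=(N,M,\delta_c,\delta_f,x,v)$, a string of $O(\log N)$ bits, and define
\[
L=\bigl\{\,\bigl(u(x,v),\,C(Q)\bigr)\;:\;Q\text{ is good and }Q[x]=v\,\bigr\}.
\]
This language is in $\NP$, with witness $Q$. Let $W$ be its verifier from Theorem~\ref{thm:pcpp}.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{protocol}[The proof string and its oracle verifier]\label{prot:oracle}\leavevmode

\smallskip\noindent\textbf{Prover.} Let $Q$ be the empirical distribution of $M$ samples from $D$, and abort if $Q$ is not good. Set $y=C(Q)$. For each $x\in[N]$, set $v_x=Q[x]$ and compute a $\PCPP$ $\sigma_x$ for $(u(x,v_x),y)\in L$. Output, in fields of fixed length,
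\[
\pi=(y,\;v_1,\sigma_1,\;\dots,\;v_N,\sigma_N).
\]
\noindent\textbf{Verifier.} Run the tester of Proposition~\ref{prop:stat}. For each of its queries $x$:
\begin{enumerate}
\item Read $v_x$ and give it to the tester as the answer.
\item Run $W$ independently $k$ times on input $u(x,v_x)$ with oracles $y$ and $\sigma_x$.
\end{enumerate}
Accept if the tester and all runs of $W$ accept.
\end{protocol}
\end{minipage}}
\end{center}

\begin{proposition}\label{prop:oracle}
If $\TV(D,\Pi)\le\eps_c$, then the prover of Protocol~\ref{prot:oracle} aborts or is rejected with probability at most $2Ne^{-k}+e^{-k/8}$. If $\TV(D,\Pi)\ge\eps_f$, then every string $\pi$ is accepted with probability at most $2^{-k}+e^{-k/8}$.
\end{proposition}

\begin{proof}[Proof of completeness]
Except with probability $2Ne^{-k}$, the prover's $Q$ has $\Delta(D,Q)\le\gamma^2$. Fix such a $Q$. By \eqref{eq:cs} and the triangle inequality, $\TV(Q,\Pi)\le\eps_c+\gamma=\delta_c$. So $Q$ is good and all runs of $W$ accept. The tester is answered according to $Q$, and it rejects with probability at most $e^{-k/8}$.
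\end{proof}

\begin{proof}[Proof of soundness]
Fix any $\pi=(y,v_1,\sigma_1,\dots,v_N,\sigma_N)$. By the distance of the code, at most one good $Q$ has $C(Q)$ within distance $1/8$ of $y$. Call $x$ \emph{correct} if this $Q$ exists and $v_x=Q[x]$.

If $x$ is incorrect, then no $y'$ within distance $1/8$ of $y$ has $(u(x,v_x),y')\in L$. Consider the tester's first incorrect query, if there is one. The $k$ runs of $W$ for it use fresh coins, so the probability that such a query exists and the verifier accepts is at most $2^{-k}$. If $Q$ does not exist, every query is incorrect and we are done.

Suppose that $Q$ exists. If all queries are correct and the verifier accepts, then the tester, with the same samples and coins, accepts the table of $Q$. Since $A$ accepts $Q$, we have $\TV(Q,\Pi)<\eps_f-3\gamma$, and hence $\TV(D,Q)>3\gamma$. By \eqref{eq:cs}, $\Delta(D,Q)>9\gamma^2$. As $Q$ depends only on $\pi$, the tester accepts it with probability at most $e^{-k/8}$.
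\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Protocol~\ref{prot:kilian} with the string and oracle verifier of Protocol~\ref{prot:oracle}. The prover draws $M=O(N\log^2N/\rho^2)$ samples. Since $\rho>1/\sqrt N$, it computes $\pi$ in time $\poly(N)$. The oracle verifier draws $O(\sqrt N\log^2N/\rho^2)$ samples and adds $\polylog(N)$ time to each query of the tester, so $T=\tO(\sqrt N/\rho^2)$. This gives the stated complexities, in four messages. Completeness follows from Proposition~\ref{prop:oracle}, and soundness from Propositions~\ref{prop:oracle} and~\ref{prop:kilian}.
\end{proof}

\appendix

\section{The Identity Tester}\label{app:tester}

We prove Proposition~\ref{prop:stat}. Write $p=\bD$, $q=\bQ$ and $\Delta=\Delta(D,Q)$. All entries of $p$ and $q$ are at least $1/(2N)$.

\begin{proof}[Proof of part 1]
By the Chernoff bound, a binomial variable $X$ with mean at most $\mu$ satisfies $\Pr[|X-\E X|>\eta\mu]\le2e^{-\eta^2\mu/3}$ for $0<\eta\le1$. Apply this to $X=M\cdot Q[x]$, with $\mu=2Mp[x]\ge M/N$ and $\eta=\gamma/2$, and take a union bound over $x$. Except with probability $2Ne^{-k}$, every $x$ has $|Q[x]-D[x]|\le\gamma p[x]$. In that case $|q[x]-p[x]|\le\gamma p[x]/2$ and $q[x]\ge p[x]/2$, so
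\[
\Delta\le\sum_x\frac{\gamma^2p[x]^2/4}{p[x]/2}\le\gamma^2.\qedhere
\]
\end{proof}

For part 2, let $s=\lceil60\sqrt N/\gamma^2\rceil$, and draw $x_1,\dots,x_s,x'_1,\dots,x'_s$ independently from $p$. For each draw, a fair coin chooses between a sample from $D$ and a uniform element. Define
\[
H_{ij}=\frac{\mathbf 1[x_i=x'_j]}{q[x_i]},\qquad Z=\frac1{s^2}\sum_{i,j\in[s]}H_{ij}.
\]

\begin{claim}\label{claim:var}
With probability at least $3/4$, we have $|Z-1-\Delta|\le(\Delta+\gamma^2)/2$.
\end{claim}

\begin{proof}
Let $r(x)=p[x]/q[x]$ and $B=\bigl(\sum_xr(x)^2\bigr)^{1/2}$. Then
\[
\E H_{ij}=\sum_x\frac{p[x]^2}{q[x]}=1+\Delta,\qquad
\E H_{ij}^2=\sum_x\frac{p[x]^2}{q[x]^2}=B^2\le2N(1+\Delta).
\]
Two terms of $Z$ that share no sample are independent. Two terms that share exactly one sample are independent given its value $x$, and each has conditional mean $r(x)$. Since $r(x)\le B$, their covariance is
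\[
\Var_{x\sim p}\bigl[r(x)\bigr]\le\sum_xp[x]\,(r(x)-1)^2\le B\sum_xq[x]\,(r(x)-1)^2=B\Delta.
\]
There are at most $2s^3$ ordered pairs of this kind, so $\Var Z\le(B/s)^2+2\Delta\,(B/s)$. Moreover,
\[
\frac Bs\le\frac{\sqrt2}{60}\,\gamma^2\sqrt{1+\Delta}\le\frac{\Delta+\gamma^2}{40}.
\]
Hence $\Var Z\le(\frac1{1600}+\frac1{20})(\Delta+\gamma^2)^2\le(\Delta+\gamma^2)^2/16$, and Chebyshev's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of part 2]
On the event of Claim~\ref{claim:var}, $\Delta\le\gamma^2$ implies $Z\le1+2\gamma^2$, and $\Delta\ge9\gamma^2$ implies $Z\ge1+4\gamma^2$. The tester computes $k$ independent copies of $Z$, each to within $\gamma^2/2$, and accepts if more than half of the results are below $1+3\gamma^2$. By Hoeffding's inequality it errs with probability at most $e^{-k/8}$.

The tester draws at most $2ks$ samples from $D$, and queries $Q$ in one batch, at the points $x_i$ of all the copies. Sorting the two sample lists of a copy gives the multiplicities $a_x$ and $a'_x$ of each element in them. Then $Z=s^{-2}\sum_xa_xa'_x/q[x]$ has at most $s$ non-zero terms, and $O(\log N)$ bits of precision suffice for each. The total time is $\tO(\sqrt N/\gamma^2)$.
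\end{proof}

\section{The Approximation Parameter}\label{app:slack}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It shows that the condition $c<1$ is necessary. As usual, the verifier and the honest prover are uniform machines and $\kappa(N)$ is computable.

\begin{claim}
Some $\frac12$-approximately decidable property has no argument system for $\eps_c=0$ and $\eps_f=\frac12$ in which the verifier and the honest prover run in polynomial time and draw $o(N^2)$ samples.
\end{claim}

\begin{proof}
Fix an undecidable set $S\subseteq\mathbb N$. Let $\theta_N=\frac12+N^{-2}$ if $N\in S$ and $\theta_N=1$ otherwise, and let $\Pi_N=\{Q:Q[1]\ge\theta_N\}$. Then $\TV(Q,\Pi)=\max(0,\theta_N-Q[1])$, so
\[
\tfrac12-Q[1]<\TV(Q,\Pi)\le1-Q[1].
\]
Accepting exactly when $1-Q[1]<\delta_f$ is therefore correct whenever $\delta_f-\delta_c\ge\frac12$.

Suppose that the argument system exists, and run it honestly on the distribution $D_0$ that is uniform on $\{1,2\}$. If $N\notin S$, then $\TV(D_0,\Pi)=\frac12$, and by soundness the acceptance probability is $o(1)$. If $N\in S$, then $D_0$ is within $N^{-2}$ of some $D_1\in\Pi_N$. The executions on $D_0$ and on $D_1$ are at statistical distance $o(1)$, so by completeness the acceptance probability is $1-o(1)$. The acceptance probability on $D_0$ can be computed from $N$. This decides $S$ for all large $N$, a contradiction.
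\end{proof}

\end{document}
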